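\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\title{A necessary and sufficient condition for the Kolmogorov--Yaglom asymptotics of critical trait-structured branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
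\parindent=0pt
\parskip=4pt
\maketitle

\begin{abstract}
We study critical branching processes on a general trait space, with possibly non-local births and unbounded rates. The mean semigroup is assumed to converge, but neither uniformly nor at any given speed. When the variance is finite, we prove that Kolmogorov's estimate and Yaglom's exponential limit hold for almost every initial trait or for none. They hold exactly when the duration of a regeneration cycle has tail $o(t^{-2})$. It follows that a mixing rate $o(1/t)$ is sufficient, while $O(1/t)$ is not, and that no rate is needed if the stationary measure is finite and the probability of early extinction is bounded below. For the birth and death processes of Collet, M\'el\'eard and San Mart\'in, we also compute the next terms of the survival probability, and show that their logarithmic error bound is attained.
\end{abstract}

\tableofcontents

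\section{Introduction}

We study a population whose members carry a trait in a standard Borel space $E$, and move, reproduce and die independently. Time runs over $\RR_+$ or over $\NN$. If $N_t$ individuals are alive at time $t$, with traits $X^1_t,\dots,X^{N_t}_t$, the state of the population is
$$
Z_t=\sum_{i=1}^{N_t}\delta_{X^i_t}.
$$
We only ask that $(Z_t)$ be a time-homogeneous Markov process on the finite point measures, with the branching property: started from $\sum_i\delta_{x_i}$, it is a sum of independent copies started from the $\delta_{x_i}$. Its law when $Z_0=\delta_x$ is denoted by $\PP_x$. The mean semigroup and the survival probability are
$$
P_tf(x)=\EE_x(\langle Z_t,f\rangle),\qquad u_t(x)=\PP_x(N_t>0).
$$
The guiding example is the \emph{birth and death process} of Collet, M\'el\'eard and San Mart\'in \cite{CMSM}. There the traits follow a Markov process, and an individual at $x$ produces one child at $x$ with rate $b(x)$ and dies with rate $d(x)$.

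In the critical case $(P_t)$ has an invariant function $\Theta$ and an invariant measure $\mu$. The expected behavior is given by Kolmogorov's estimate and Yaglom's limit:
\begin{equation}\label{eq:KY}
t\,u_t(x)\longrightarrow\frac{\Theta(x)}{B},\qquad
\frac{\langle Z_t,f\rangle}{t}\ \text{ given $N_t>0$ converges in law to }\ B\,\mu(f)\,\xi.
\end{equation}
Here $B$ is a variance constant and $\xi$ is exponential with mean one. The purpose of this article is to determine exactly when \eqref{eq:KY} holds.

Our first result (Theorem \ref{the:large}) is that populations of size of order $t$ always appear with the probabilities predicted by \eqref{eq:KY}. Thus \eqref{eq:KY} can fail only because small populations survive too often. Our main result (Theorem \ref{the:main}) is a necessary and sufficient condition for this not to happen. We derive from it two explicit criteria (Theorem \ref{the:criteria}), and show that the mixing rate in the first one cannot be improved (Theorem \ref{the:dormancy}). Finally, Theorem \ref{the:speed} identifies the error term in the Kolmogorov estimate of \cite{CMSM}.

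The proofs use no moment of order higher than two. They rest on the fact that the nonlinear semigroup of the process is an order-preserving contraction of $L^1(\mu)$, which lets us compare it with a scalar Riccati equation uniformly in time. This is combined with the splitting technique for nonnegative kernels (see Nummelin \cite{Num}), applied to the mean kernel.

On general trait spaces, \eqref{eq:KY} has been proved under uniform Perron--Frobenius hypotheses. See Asmussen and Hering \cite{AH}, Harris, Horton, Kyprianou and Wang \cite{HHKW}, and Horton, Kyprianou, Mart\'in-Ch\'avez, Powell and Rivero \cite{HKMPR}. The last paper, on which the recent work \cite{HP} relies, assumes bounded rates and offspring second moments, uniform exponential convergence of $P_tf/\Theta$, almost sure extinction, and a lower bound on the variance functional. Theorems 3.5 and 3.6 of \cite{CMSM} allow an unbounded death rate. They require a bounded birth rate, a spectral gap in the supremum norm, and Feller type properties. For particle systems, the pointwise statement \eqref{eq:KY} of \cite{CMSM,HHKW,HKMPR} is a special case of Theorem \ref{the:uniform}. Countably many types were considered by de Raph\'elis \cite{dR} under a drift condition.

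Our criterion is modeled on the single-type theory with general lifetimes. For Bellman--Harris processes, the condition that the lifetime has tail $o(t^{-2})$ is sufficient by Goldstein \cite{Gol} and necessary by Kesten (see Goldstein and Hoppe \cite{GH}). See also Holte \cite{Hol}, Vatutin \cite{Vat} and Sagitov \cite{Sag}. When one trait has positive $\mu$-measure, a classical embedding relates the problem to that theory. In general there is no such embedding, because a regenerating trait is not independent of the traits of its relatives.

We treat only the critical regime and the linear normalization. The stable limits that arise with infinite variance (see \cite{CKM,TVD}) are not studied here. Neither are models without positive recurrence, such as the one in \cite{CGZ}.

\medskip
{\bf Notation}: All functions are measurable. We write $\mu(f)=\int f\,d\mu$, and $\|\cdot\|_1$ is the norm of $L^1(\mu)$. For a finite measure $\nu$ on $E$, $\PP_\nu$ is the finite measure $\int\nu(dx)\,\PP_x$. For $f,g\ge0$ we set
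$$
\V_t[f,g](x)=\EE_x\Big(\sum_{i\ne j}f(X^i_t)\,g(X^j_t)\Big).
$$
The letter $C$ denotes finite constants whose value may change.

\subsection{Hypotheses}

The following hypotheses are in force in all the general results.

{\bf\large Assumptions} (HC):
\begin{enumerate}[HC1)]
\item There are a function $\Theta:E\to(0,\infty)$ and a measure $\mu$ such that $\mu(\Theta)=1$ and, for all $t$, $P_t\Theta=\Theta$ and $\mu P_t=\mu$.
\item For every $x\in E$,
$$
\Delta_t(x):=\sup_{|f|\le\Theta}\big|P_tf(x)-\Theta(x)\mu(f)\big|\longrightarrow0\quad\text{as }t\to\infty .
$$
\item With $W_t=\langle Z_t,\Theta\rangle$, the constant $B=\frac12\int\Var_x(W_1)\,\mu(dx)\in[0,\infty]$ is not zero.
\end{enumerate}

{\bf\large Assumption} (HB): $B<\infty$.

\begin{remark}
(i) The spine semigroup $\widehat P_tf=\Theta^{-1}P_t(\Theta f)$ is Markov, with invariant probability $\pi=\Theta\mu$. HC2) says that it converges to $\pi$ in total variation from each point. The function $\Theta$ may be unbounded and $\mu$ may be infinite.

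(ii) For a birth and death process, $B=\mu(b\,\Theta^2)$, as in \cite{CMSM}. See Section \ref{sec:variance}.
\end{remark}

A \emph{regeneration scheme} consists of a time $t_0>0$, a function $h\ge0$ with $\mu(h)>0$, and a finite measure $\nu$ with $\nu(\Theta)=1$, such that
$$
P_{t_0}(x,dy)\ge h(x)\,\nu(dy)\qquad\text{for all }x\in E.
$$
The scheme is \emph{regular} if $\nu$ is carried by a set $K$ such that, for some $C$,
\begin{equation}\label{eq:regular}
C^{-1}\le\Theta\le C\ \text{ on }K,\qquad \mu\big(\V_{t_0}[\ind_Kf,\Theta]\big)\le C\,\nu(f)\ \text{ for all }f\ge0 .
\end{equation}
Regular schemes always exist under (HC) and (HB) (Lemma \ref{lem:exist}).

Given a scheme, we view $(Z_{nt_0})_{n\ge0}$ as a Galton--Watson tree with types in $E$. Independently, we \emph{mark} each child of trait $y$ of a parent of trait $x$ with probability $h(x)\nu(dy)/P_{t_0}(x,dy)$, using a jointly measurable version of this density. The root is not marked. We delete the marked individuals and their descendants, and call $\zeta$ the first empty generation of what remains. This is the duration of a regeneration cycle.

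{\bf\large Assumption} (HR): $\displaystyle\lim_{n\to\infty}n^2\,\PP_\nu(\zeta>n)=0$.

\begin{remark}
If $\mu(\{o\})>0$ for some trait $o$, take $t_0=1$, $\nu=\delta_o/\Theta(o)$ and $h=\Theta(o)P_1(\cdot,\{o\})$. The marked individuals are then those of trait $o$, and the scheme is regular under (HB).
\end{remark}

The last two assumptions do not refer to a scheme. Each of them will be shown to imply (HR).

{\bf\large Assumption} (HM): $\mu$ is finite and
$\displaystyle\beta(t):=\sup_{0\le f\le1}\|P_tf-\mu(f)\Theta\|_1=o(1/t)$.

{\bf\large Assumption} (HE): For some $t_1>0$, $\displaystyle\int\frac{\mu(dx)}{\PP_x(N_{t_1}=0)}<\infty$.

Under either one $\mu$ is finite, and we put $\beta(t,x)=\sup_{0\le f\le1}|P_tf(x)-\Theta(x)\mu(f)|$.

\medskip
Section \ref{sec:examples} presents three classes of examples and Section \ref{sec:results} states the main results. The nonlinear semigroup is studied in Section \ref{sec:semigroup}, and used in Section \ref{sec:large} to prove Theorem \ref{the:large}. Section \ref{sec:regeneration} collects the facts on regeneration needed for the proof of Theorem \ref{the:main} in Section \ref{sec:main}. Sections \ref{sec:criteria} and \ref{sec:speed} contain the proofs of Theorems \ref{the:criteria} and \ref{the:speed}. The examples are checked in Section \ref{sec:proofs-examples}.

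\section{Three classes of examples}\label{sec:examples}

The results of this section are proved in Section \ref{sec:proofs-examples}.

\subsection{Uniformly convergent mean semigroups}

\begin{theorem}\label{the:uniform}
Assume HC1) with $\Theta$ bounded and $\mu$ finite. Assume also that $0<B<\infty$ and $\sup_x\beta(t,x)\to0$. Then \eqref{eq:KY} holds for every $x$ and every bounded $f\ge0$.
\end{theorem}

This removes from the critical limit theorem of \cite{CMSM} the bound on $b$, the continuity assumptions, and their hypotheses HP3), HP4) and HP5), for any nonexplosive process with $0<B<\infty$. It removes from that of \cite{HKMPR} the bounds on the rates and on the offspring moments, the extinction hypothesis, and the lower bound on the variance functional.

\subsection{Death rates bounded below}

\begin{theorem}\label{the:death}
Consider a birth and death process satisfying (HC) and (HB), with $\mu$ finite, $\sup b<\infty$ and $\inf d>0$. Then (HE) holds. Hence \eqref{eq:KY} holds for $\mu$-almost every $x$ and all $0\le f\le C\Theta$, however slow the convergence in HC2).
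\end{theorem}

\subsection{A population with dormancy}

Let $E=\{0,1,2,\dots\}$ and $\alpha>0$, and let $(p_j)_{j\ge1}$ be the probability proportional to $j^{-2-\alpha}$. The trait jumps from $0$ to $j$ at rate $p_j$, and from $j$ to $0$ at rate $1/j$. Only the trait $0$ is active: $b=d=\ind_{\{0\}}$.

\begin{theorem}\label{the:dormancy}
This process satisfies (HC) and (HB) with $\Theta=1$ and $\mu$ a probability, and $\beta(t)=O(t^{-\alpha})$. If $\alpha>1$, both parts of \eqref{eq:KY} hold for every $x$ and every bounded $f\ge0$. If $\alpha\le1$, then for every $x$ both parts fail, the second one with $f=1$.
\end{theorem}

Thus (HC) and (HB) alone do not imply \eqref{eq:KY}, and $o(1/t)$ cannot be replaced by $O(1/t)$ in (HM). The mechanism of failure is the one known for Bellman--Harris processes with long lifetimes \cite{GH,Vat}.

\section{Main results}\label{sec:results}

Let $\D_x$ be the set of functions $f:E\to\RR_+$ such that $\mu(f)<\infty$ and $P_tf(x)\to\Theta(x)\mu(f)$. It is a convex cone, and by HC2) it contains every $f$ with $0\le f\le C\Theta$.

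\subsection{Large populations}

The following result, proved in Section \ref{sec:large}, needs no hypothesis beyond (HC).

\begin{theorem}\label{the:large}
Assume (HC). Let $x\in E$, $f\in\D_x$ and $y>0$. Then
\begin{equation}\label{eq:laplace}
\lim_{t\to\infty}t\,\EE_x\big(1-e^{-\langle Z_t,f\rangle/t}\big)=\frac{\Theta(x)\,\mu(f)}{1+B\mu(f)}
\end{equation}
and, if $\mu(f)>0$,
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t\,\PP_x\big(\langle Z_t,f\rangle>yt\big)=\frac{\Theta(x)}{B}\,e^{-y/(B\mu(f))}.
\end{equation}
Both limits are $0$ when $B=\infty$. In particular $\liminf_{t\to\infty}t\,u_t(x)\ge\Theta(x)/B$.
\end{theorem}

\subsection{The survival probability and the Yaglom limit}

Our main theorem is proved in Section \ref{sec:main}.

\begin{theorem}\label{the:main}
Assume (HC) and (HB), and fix any regular scheme. For each $x\in E$, the following statements are equivalent.
\begin{enumerate}[(1)]
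\item {\bf Kolmogorov's estimate.} $\displaystyle\lim_{t\to\infty}t\,u_t(x)=\Theta(x)/B$.
\item {\bf Yaglom's limit.} For all $f_1,\dots,f_p\in\D_x$, the law of $t^{-1}\big(\langle Z_t,f_i\rangle\big)_{i\le p}$ under $\PP_x(\,\cdot\mid N_t>0)$ converges to that of $B\,\xi\,\big(\mu(f_i)\big)_{i\le p}$.
\item {\bf No small survivors.} $\displaystyle\lim_{y\to0}\,\limsup_{t\to\infty}\,\PP_x(W_t\le yt\mid N_t>0)=0$.
\item {\bf Short cycles.} (HR) holds and $\displaystyle\lim_{n\to\infty}n\,\PP_x(\zeta>n)=0$.
\end{enumerate}
Moreover, (HR) alone implies (4) for $\mu$-almost every $x$. This last assertion and the implication from (4) to (1) hold for all schemes, regular or not.
\end{theorem}

\begin{remark}
(i) Kolmogorov's estimate therefore holds for $\mu$-almost every $x$ or for no $x$. Condition (HR) does not depend on the choice of the regular scheme.

(ii) Finite variance is also necessary. If $B=\infty$, then by \eqref{eq:tail} statement (3) forces $t\,u_t(x)\to0$. So under (HC) alone, the following are equivalent:
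\begin{itemize}
\item $t\,u_t(x)$ has a limit in $(0,\infty)$ and, given survival, $W_t/t$ converges in law to a positive random variable;
\item (HB) and (4) hold.
\end{itemize}
\end{remark}

\subsection{Explicit criteria}

The next theorem is proved in Section \ref{sec:criteria}.

\begin{theorem}\label{the:criteria}
Assume (HC), (HB), and one of (HM) and (HE). Then (HR) holds for every scheme, and
$$
\lim_{t\to\infty}\|t\,u_t-\Theta/B\|_1=0 .
$$
Statements (1) and (2) of Theorem \ref{the:main} hold for $\mu$-almost every $x$, and for every $x$ such that $\beta(t,x)=o(1/t)$.
\end{theorem}

\subsection{Speed of convergence under a spectral gap}

Consider now a birth and death process on $\RR$ satisfying Assumptions (HV) and (HP) of \cite{CMSM}, in the critical case. In particular $b$ is bounded, continuous and nonzero, $\Theta$ is continuous and vanishes at infinity, and $\mu$ is finite with full support. The semigroup is strongly continuous on $C_0(\RR)$. There are $H,\lambda_1>0$ such that $T_tf=P_tf-\mu(f)\Theta$ satisfies
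\begin{equation}\label{eq:gap}
\|T_tf\|_\infty\le He^{-\lambda_1t}\|f\|_\infty .
\end{equation}
Theorem 3.5 of \cite{CMSM} states that $\|t\,u_t-\Theta/B\|_\infty=O(t^{-1}\log t)$. Set
$$
\chi=\int_0^\infty T_s(b\,\Theta^2)\,ds,\qquad\kappa=2\,\mu(b\,\Theta\,\chi).
$$

\begin{theorem}\label{the:speed}
In this setting there is a constant $c$ such that, uniformly in $x$ as $t\to\infty$,
$$
u_t(x)=\frac{\Theta(x)}{Bt}+\frac{\kappa\,\Theta(x)}{B^3}\,\frac{\log t}{t^2}-\frac{c\,\Theta(x)+\chi(x)}{B^2t^2}+O\Big(\frac{\log^2t}{t^3}\Big).
$$
One has $\kappa\ge0$, and $\kappa>0$ whenever the spine is reversible. In particular the bound $O(t^{-1}\log t)$ is attained for all the continuous diffusions of \cite[Section 2.1]{CMSM}.
\end{theorem}

The proof is given in Section \ref{sec:speed}.

\section{The nonlinear semigroup}\label{sec:semigroup}

\subsection{Comparison inequalities}

For $f\ge0$ define
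$$
U_tf(x)=\EE_x\Big(1-\prod_{i\le N_t}\big(1-f(X^i_t)\wedge1\big)\Big).
$$
This is the probability that some individual alive at time $t$ is selected, when an individual of trait $y$ is selected with probability $f(y)\wedge1$. The branching property gives $U_{t+s}=U_tU_s$. Also $u_t=U_t1$ is nonincreasing in $t$. The operator $U_t$ is monotone, and union bounds give
\begin{equation}\label{eq:sub}
U_tf\le P_tf,\qquad U_t(f+g)\le U_tf+U_tg .
\end{equation}
Since $f\le g+(f-g)_+$, it follows that
\begin{equation}\label{eq:contraction}
(U_tf-U_tg)_+\le P_t\big((f-g)_+\big),\qquad\|U_tf-U_tg\|_1\le\|f-g\|_1 .
\end{equation}
We also note that
\begin{equation}\label{eq:L1}
\|P_tf-\mu(f)\Theta\|_1\longrightarrow0\qquad\text{for every }f\in L^1(\mu).
\end{equation}
For $|f|\le C\Theta$ this follows from HC2) by dominated convergence. Such functions are dense in $L^1(\mu)$, on which $P_t$ is a contraction.

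\subsection{The variance}\label{sec:variance}

For $a>0$ let $g_a=1-e^{-a\Theta}$, so that $U_tg_a(x)=\EE_x(1-e^{-aW_t})$. Let $\sigma_t^2(x)=\Var_x(W_t)\in[0,\infty]$.

\begin{lemma}\label{lem:variance}
(i) The function $a^{-2}(g_a-U_tg_a)$ is nonnegative and increases to $\sigma_t^2/2$ as $a\downarrow0$.

(ii) $\sigma^2_{t+s}=\sigma_t^2+P_t\sigma_s^2$, and $\mu(\sigma^2_t)=\mu(\V_t[\Theta,\Theta])=2Bt$ for $t>0$.
\end{lemma}

\begin{proof}
Since $\EE_x(W_t)=\Theta(x)$, Taylor's formula gives
$$
g_a(x)-U_tg_a(x)=\EE_x\big(e^{-aW_t}-e^{-a\Theta(x)}\big)=a^2\,\EE_x\Big(\int_{\Theta(x)}^{W_t}(W_t-z)\,e^{-az}\,dz\Big),
$$
which proves (i). The first identity in (ii) follows by conditioning on $Z_t$. It shows that $t\mapsto\mu(\sigma_t^2)$ is additive and nondecreasing, hence equal to $2Bt$. Finally, with $\theta_i=\Theta(X_t^i)$, a telescoping sum gives
$$
P_tg_a(x)-U_tg_a(x)=\EE_x\Big(\sum_i\big(1-e^{-a\theta_i}\big)\big(1-e^{-a\sum_{j<i}\theta_j}\big)\Big).
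$$
After division by $a^2$, this increases to $\V_t[\Theta,\Theta](x)/2$ as $a\downarrow0$. We conclude by monotone convergence, because $\mu(P_tg_a)=\mu(g_a)<\infty$.
\end{proof}

For a birth and death process, sorting pairs according to the time at which their ancestral lines split gives $\V_t[\Theta,\Theta]=2\int_0^tP_s(b\,\Theta^2)\,ds$. Hence $B=\mu(b\,\Theta^2)$.

\subsection{Comparison with the Riccati equation}

The next estimate is the main analytic tool. It is essential that it is uniform in time.

\begin{proposition}\label{pro:flow}
If $B<\infty$, then
$$
\omega(a):=\frac1a\,\sup_{t\ge0}\Big\|U_t(a\Theta)-\frac{a}{1+Bta}\,\Theta\Big\|_1\longrightarrow0\qquad\text{as }a\to0 .
$$
If $B=\infty$, then for each $B'\in(0,\infty)$ we have $\mu(U_t(a\Theta))\le\frac{a}{1+B'ta}+o(a)$ as $a\to0$, uniformly in $t$.
\end{proposition}

\begin{proof}
Suppose $B<\infty$ and put $a_t=a/(1+Bta)$, so that $(a_t)_s=a_{t+s}$. Fix an integer $k\ge1$ and let $a\to0$. By Lemma \ref{lem:variance}, $a^{-2}(g_a-U_kg_a)\to\sigma_k^2/2$ in $L^1(\mu)$. Also $a^{-2}(g_a-g_{a_k})$ lies between $0$ and $Bk\Theta$, and converges to $Bk\Theta$. Therefore
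$$
\lim_{a\to0}\frac{\|U_kg_a-g_{a_k}\|_1}{a-a_k}=\Big\|\frac1{2Bk}\sum_{j<k}P_j\sigma_1^2-\Theta\Big\|_1 .
$$
By \eqref{eq:L1} the right side tends to $0$ as $k\to\infty$. So, given $\e>0$, there are $k$ and $a^*>0$ such that
$$
\|U_kg_a-g_{a_k}\|_1\le\e\,(a-a_k)\qquad\text{for all }a\le a^* .
$$
Apply this to $a,a_k,a_{2k},\dots$ and use \eqref{eq:contraction}. The errors telescope, and for all $n$,
$$
\|U_{nk}g_a-g_{a_{nk}}\|_1\le\e\,(a-a_{nk})\le\e a .
$$
Now let $t=nk+s$ with $0\le s<k$. By Lemma \ref{lem:variance},
$$
\|U_tg_a-U_{nk}g_a\|_1\le\|U_sg_a-g_a\|_1\le Bka^2,
$$
and $0\le a_{nk}-a_t\le Bka^2$. Finally, $\|a'\Theta-g_{a'}\|_1\le\|a\Theta-g_a\|_1=o(a)$ for all $a'\le a$. Combining these bounds gives $\limsup_{a\to0}\omega(a)\le\e$.

If $B=\infty$, define $a_t$ with $B'$ in place of $B$, and choose $0\le v\le\sigma_1^2/2$ with $\mu(v)=B'$. The function $a^{-2}(U_kg_a-g_{a_k})_+$ is at most $B'k\Theta$. As $a\to0$ it converges to
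$$
\big(B'k\Theta-\sigma_k^2/2\big)_+\le\Big|B'k\Theta-\sum_{j<k}P_jv\Big|,
$$
whose integral is $o(k)$. The same telescoping argument, applied to positive parts with the first inequality of \eqref{eq:contraction}, gives $\mu(U_{nk}g_a)\le a_{nk}+\e a$. Since $U_sg_a\le g_a$, the claim follows.
\end{proof}

\subsection{Extinction}

\begin{lemma}\label{lem:extinction}
Let $u_\infty=\lim_tu_t$. If $\mu(u_\infty)<\infty$, then $u_\infty=0$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Dominated convergence gives $u_\infty=U_nu_\infty\le P_nu_\infty$. By \eqref{eq:L1}, $u_\infty\le\mu(u_\infty)\Theta$ almost everywhere. The two sides have the same integral, so they are equal. Suppose $\mu(u_\infty)>0$. Then $u_\infty>0$ almost everywhere, while $\mu(P_1u_\infty-U_1u_\infty)=0$. The union bound is strict for two or more independent events of positive probability. Hence $\PP_x(N_1\ge2)=0$ for almost every $x$. Lemma \ref{lem:variance} then gives $B=0$, which contradicts HC3).
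\end{proof}

\section{Large populations: proof of Theorem \ref{the:large}}\label{sec:large}

We first pass from $L^1(\mu)$ to a fixed initial trait.

\begin{proposition}\label{pro:pointwise}
Let $t\to\infty$ along a sequence. Let $0\le f_t\le C\Theta$, with $f_t\to f$ in $L^1(\mu)$. Then for every $x$,
$$
t\,U_t(f_t/t)(x)\longrightarrow c'\,\Theta(x),\qquad\text{where }c'=\frac{\mu(f)}{1+B\mu(f)},
$$
with $c'=0$ if $B=\infty$.
\end{proposition}

\begin{proof}
Put $c=\mu(f)$ and fix integers $j$ and $k$. As $t\to\infty$, the function $t\,U_k(1-e^{-f/t})$ increases to $P_kf$, and $\|f_t-t(1-e^{-f/t})\|_1\to0$. By \eqref{eq:contraction}, $t\,U_k(f_t/t)\to P_kf$ in $L^1(\mu)$. Let $F_t=t\,U_{t-j}(f_t/t)$. Using \eqref{eq:contraction} again,
$$
\limsup_t\big\|F_t-t\,U_{t-j-k}(c\Theta/t)\big\|_1\le\|P_kf-c\Theta\|_1 .
$$
By Proposition \ref{pro:flow}, $t\,U_{t-j-k}(c\Theta/t)\to c'\Theta$ in $L^1(\mu)$; if $B=\infty$, let $B'\to\infty$. Letting $k\to\infty$, we obtain $F_t\to c'\Theta$ in $L^1(\mu)$.

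Both $F_t$ and $c'\Theta$ lie between $0$ and $C\Theta$. Hence
$$
\big|t\,U_t(f_t/t)-t\,U_j(c'\Theta/t)\big|(x)\le P_j|F_t-c'\Theta|(x)\le\Theta(x)\,\|F_t-c'\Theta\|_1+C\Delta_j(x).
$$
Moreover $t\,U_j(c'\Theta/t)(x)$ lies between $t\,U_jg_{c'/t}(x)$ and $c'\Theta(x)$, so it tends to $c'\Theta(x)$. Let $t\to\infty$, and then $j\to\infty$.
\end{proof}

If $0\le f\le C\Theta$, then \eqref{eq:laplace} is Proposition \ref{pro:pointwise} with $f_t=t(1-e^{-f/t})$. For general $f\in\D_x$, replacing $f$ by $f^L=f\wedge L\Theta$ changes the quantity on the left of \eqref{eq:laplace} by at most $P_t(f-f^L)(x)$. This tends to $\Theta(x)\mu(f-f^L)$, which is small for large $L$. So \eqref{eq:laplace} holds.

If $B=\infty$, \eqref{eq:tail} follows from Markov's inequality. If $B<\infty$, let $G_t(y)=t\,\PP_x(\langle Z_t,f\rangle>yt)$. Applying \eqref{eq:laplace} to $\lambda f$, for $\lambda>0$, gives
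$$
\int_0^\infty e^{-\lambda y}G_t(y)\,dy\longrightarrow\frac{\Theta(x)\mu(f)}{1+B\lambda\mu(f)}=\int_0^\infty e^{-\lambda y}\,\frac{\Theta(x)}B\,e^{-y/(B\mu(f))}\,dy .
$$
By the continuity theorem for Laplace transforms, the primitives of $G_t$ converge. Since each $G_t$ is monotone, \eqref{eq:tail} follows. The lower bound on $u_t(x)$ is obtained by taking $f=\Theta$ and letting $y\to0$. \qed

\section{Some properties of regeneration schemes}\label{sec:regeneration}

From now on we assume (HC) and (HB).

\begin{lemma}\label{lem:exist}
There is a regular scheme.
\end{lemma}

\begin{proof}
By HC2) the kernel $\widehat P_1$ is $\pi$-irreducible. The theorem on the existence of small sets \cite[Theorem 5.2.2]{MT} provides an integer $t_0$, a set $A$ with $\pi(A)>0$ and a nonzero measure $\widehat\nu$ such that $\widehat P_{t_0}(x,\cdot)\ge\widehat\nu$ for $x\in A$. Thus $P_{t_0}(x,dy)\ge\ind_A(x)\Theta(x)\,\nu'(dy)$ with $\nu'=\widehat\nu/\Theta$.

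The measure $f\mapsto\mu(\V_{t_0}[f,\Theta])$ is $\sigma$-finite by Lemma \ref{lem:variance}. By the Lebesgue decomposition, it has a finite density $\psi$ with respect to $\nu'$ on some set $E_0$ carrying $\nu'$. For large $C$, the set $K=\{y\in E_0:\psi(y)\le C,\ C^{-1}\le\Theta(y)\le C\}$ has positive $\nu'$-measure. Restrict $\nu'$ to $K$ and normalize.
\end{proof}

Fix a scheme, not necessarily regular. We change the unit of time so that $t_0=1$. This multiplies $B$ by $t_0$ and affects none of the statements. Since $u_t$ is monotone, it suffices to study it at integer times. We write $\V=\V_1$ and
$$
R=P_1-h\otimes\nu,\qquad m=1/\mu(h),\qquad e_k(x)=\PP_x(\zeta>k),\qquad\phi(k)=\nu(e_k),\qquad\rho_k=\nu(u_k).
$$
Let $Z_n^\circ$ be the population left in generation $n$ after the deletion. Its mean measure is $R^n(x,\cdot)$, and $\{\zeta>n\}=\{Z_n^\circ\ne0\}$.

\begin{lemma}\label{lem:R}
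$R^k\Theta$ decreases to $0$ everywhere, and
\begin{equation}\label{eq:R}
\sum_{n\ge0}R^nh=\Theta,\qquad\sum_{n\ge k}\nu R^n=m\,\mu R^k\quad(k\ge0).
\end{equation}
In particular $h\le\Theta$ and $\nu\le m\mu$.
\end{lemma}

\begin{proof}
We have $\Theta=h+R\Theta$ and $\mu=\mu(h)\nu+\mu R$. So $R^k\Theta$ decreases to a function $\Theta_\infty$ with $R\Theta_\infty=\Theta_\infty$, that is, $P_1\Theta_\infty=\Theta_\infty+\nu(\Theta_\infty)h$. Integrating against $\mu$ gives $\nu(\Theta_\infty)=0$. Hence $P_1\Theta_\infty=\Theta_\infty$, and HC2) gives $\Theta_\infty=\mu(\Theta_\infty)\Theta$. As $\nu(\Theta_\infty)=0$, this function vanishes. Iterating the first two identities now yields \eqref{eq:R}.
\end{proof}

For an individual $v$ of the tree, let $|v|$ be its generation, $X_v$ its trait, and $\zeta^v$ the variable $\zeta$ computed in the subtree rooted at $v$, ignoring the mark of $v$. Let $\LL$ be the set of marked individuals with no marked strict ancestor. Let $\HH$ be the $\sigma$-field generated by the tree stopped at $\LL$, with its traits and marks. Then $\zeta$ is $\HH$-measurable. Given $\HH$, the subtrees rooted at the $v\in\LL$ are independent, with laws $\PP_{X_v}$.

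Under $\PP_x$, the marked individuals of generation $j\ge1$ have mean measure $P_{j-1}h(x)\,\nu\le\Theta(x)\,\nu$. Those in $\LL$ have mean measure $R^{j-1}h(x)\,\nu$. By \eqref{eq:R},
\begin{equation}\label{eq:line}
\EE_x\Big(\sum_{v\in\LL}f(X_v)\Big)=\Theta(x)\,\nu(f)\qquad(f\ge0).
\end{equation}

\begin{lemma}\label{lem:basic}
For all integers $j,k,\ell\ge0$,
\begin{equation}\label{eq:basic}
u_{k+\ell}\le e_\ell+\rho_k\Theta,\qquad U_je_k\le e_k+j\,\phi(k)\,\Theta .
\end{equation}
Moreover, $\Xi=\sum_{v\in\LL}\Theta(X_v)$ satisfies $\EE_\nu(\Xi^2)=\nu(\Theta^2)+2mB$.
\end{lemma}

\begin{proof}
If $\zeta\le\ell$ and $N_{k+\ell}>0$, some $v\in\LL$ has a descendant $k$ generations after it. So the first inequality follows from \eqref{eq:line}.

Next, $U_je_k(x)$ is the probability that $\zeta^w>k$ for some $w$ in generation $j$. Let $v$ be the last marked individual on the path from the root to such a $w$, or the root if there is none. Then $\zeta^v>k$. A union bound over $v$ gives the second inequality.

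The diagonal part of $\EE_\nu(\Xi^2)$ is $\nu(\Theta^2)$, by \eqref{eq:line}. Two distinct elements of $\LL$ have their last common ancestor in some $Z_n^\circ$. A child of trait $y$ of this ancestor contributes $\Theta(y)$ to $\Xi$ in conditional mean, whether or not it is marked. Distinct children contribute independently. So the off-diagonal part equals $\sum_n\nu R^n(\V[\Theta,\Theta])=2mB$.
\end{proof}

\section{Proof of Theorem \ref{the:main}}\label{sec:main}

\subsection{Equivalence of (1), (2) and (3)}

Assume (1). Dividing \eqref{eq:laplace} by $t\,u_t(x)$ gives, for $f\in\D_x$,
$$
\EE_x\big(e^{-\langle Z_t,f\rangle/t}\mid N_t>0\big)\longrightarrow\frac1{1+B\mu(f)} .
$$
Taking $f=\sum_i\lambda_if_i$ with $\lambda_i\ge0$ proves (2). Statement (2) with $f_1=\Theta$ implies (3). Finally, by \eqref{eq:tail},
$$
t\,u_t(x)\;\PP_x(W_t>yt\mid N_t>0)\longrightarrow\frac{\Theta(x)}B\,e^{-y/B},
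$$
so (3) implies (1).

\subsection{Sufficiency of short cycles}

Here the scheme need not be regular.

\begin{lemma}\label{lem:ae}
Under (HR), $\EE_x(\zeta)<\infty$ for $\mu$-almost every $x$. For such $x$, $n\,e_n(x)\to0$.
\end{lemma}

\begin{proof}
We have $\EE_\nu(\zeta)=\sum_n\phi(n)<\infty$. Let $A=\{y:\EE_y(\zeta)=\infty\}$. Since $\zeta\ge\zeta^w$ for every individual $w$ of $Z_n^\circ$, we must have $Z_n^\circ(A)=0$ $\PP_\nu$-almost surely. Hence $\nu R^n(A)=0$ for all $n$, and $\mu(A)=0$ by \eqref{eq:R}.
\end{proof}

\begin{proposition}\label{pro:upper}
Under (HR), $\limsup_nn\rho_n\le1/B$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ae} and \eqref{eq:basic}, $u_\infty\le\rho_0\Theta$ almost everywhere. Lemma \ref{lem:extinction} then gives $\rho_n\to0$, because $\nu$ is finite and $\nu\le m\mu$.

Fix $\e\in(0,1/2)$ and put $k=\lfloor\e n\rfloor$ and $j=n-2k$. By \eqref{eq:sub} and \eqref{eq:basic},
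$$
u_n=U_ju_{2k}\le U_je_k+U_j(\rho_k\Theta)\le e_k+j\,\phi(k)\,\Theta+U_j(\rho_k\Theta).
$$
Integrate against $\nu\le m\mu$ and apply Proposition \ref{pro:flow}:
$$
\rho_n\le(j+1)\,\phi(k)+\frac1{Bj}+m\,\rho_k\,\omega(\rho_k).
$$
By (HR), the sequence $y_n=n\rho_n$ therefore satisfies
$$
y_n\le\frac1{B(1-2\e)}+o(1)+o(1)\,y_{\lfloor\e n\rfloor}.
$$
For large $n$ this gives $y_n\le C+\frac12\max_{i\le n}y_i$, so $(y_n)$ is bounded. The same inequality then yields $\limsup y_n\le1/(B(1-2\e))$. Let $\e\to0$.
\end{proof}

Assume (4). By \eqref{eq:basic}, $u_n(x)\le e_\ell(x)+\rho_{n-\ell}\Theta(x)$ with $\ell=\lfloor\e n\rfloor$. So $\limsup n\,u_n(x)\le\Theta(x)/(B(1-\e))$ for every $\e\in(0,1)$. Together with the lower bound of Theorem \ref{the:large}, this proves (1). Lemma \ref{lem:ae} gives the almost everywhere assertion.

\subsection{Necessity of short cycles}

Assume that the scheme is regular and that (1) holds at one point $x$. We first show that long cycles are unlikely to occur in the tree. We then deduce that their expected number is small. Split the survival probability as
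$$
u_k=\bar u_k+z_k,\qquad\bar u_k=u_k\wedge g_{1/(Bk)} .
$$

\begin{lemma}\label{lem:excess}
If $j=j(k)$ are integers with $j/k\to\theta\in(0,\infty)$, then $k\,U_jz_k(x)\to0$.
\end{lemma}

\begin{proof}
We have $k\bar u_k\le\Theta/B$. By Theorem \ref{the:large}, $k\bar u_k\to\Theta/B$ pointwise, hence in $L^1(\mu)$. Proposition \ref{pro:pointwise}, with $t=j$ and $f_t=j\bar u_k$, gives
$$
k\,U_j\bar u_k(x)\longrightarrow\frac{\Theta(x)}{B(1+\theta)} .
$$
By (1), $k\,U_ju_k(x)=k\,u_{j+k}(x)$ has the same limit. Now $1-u_k\le(1-\bar u_k)(1-z_k)$ and $1-\bar u_k\ge e^{-\Theta/(Bk)}$. Hence
$$
o(1/k)=U_ju_k(x)-U_j\bar u_k(x)\ge\EE_x\Big(e^{-W_j/(Bk)}\Big[1-\prod_{i\le N_j}\big(1-z_k(X^i_j)\big)\Big]\Big).
$$
Fix $M>0$ and distinguish whether $W_j\le Mk$ or not. By Markov's inequality,
$$
U_jz_k(x)\le e^{M/B}\,o(1/k)+\frac{\Theta(x)}{Mk}.
$$
Let $k\to\infty$, and then $M\to\infty$.
\end{proof}

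\begin{lemma}\label{lem:rare}
We have $k\,e_{2k}(x)\to0$. Moreover, there is a nonzero finite measure $\gamma\le\mu$ such that $k\,\gamma(U_ke_{2k})\to0$.
\end{lemma}

\begin{proof}
If $\zeta>2k$, some individual of $Z_k^\circ$ has a descendant $k$ generations after it. The union bounds that gave \eqref{eq:sub} show that, on all of $E$,
\begin{equation}\label{eq:e2k}
e_{2k}\le R^k\bar u_k+U_kz_k\le\frac{R^k\Theta}{Bk}+U_kz_k .
\end{equation}
The first claim follows from Lemmas \ref{lem:R} and \ref{lem:excess}.

By HC2) there is an integer $n_0$ such that $P_{n_0}(x,\cdot)$ is not singular with respect to $\mu$. The finite measure
$$
\nu_x(f)=\EE_x\big(\langle Z_{n_0},f\rangle/N_{n_0}\,;\,N_{n_0}>0\big)
$$
has the same null sets as $P_{n_0}(x,\cdot)$. So $\gamma=\nu_x\wedge\mu$ is not zero. For $0\le f\le1$ we have $\gamma(f)\le\nu_x(f)\le U_{n_0}f(x)$, since an average is at most a maximum. By \eqref{eq:e2k},
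$$
k\,\gamma(U_ke_{2k})\le k\,U_{n_0+k}e_{2k}(x)\le\frac{\Theta(x)\,\mu(R^k\Theta)+\Delta_{n_0+k}(x)}{B}+k\,U_{n_0+2k}z_k(x),
$$
and each term on the right tends to $0$.
\end{proof}

It remains to prove (HR). Write $e=e_{3k}$ and $\phi=\phi(3k)$; we may assume $\phi>0$. Let $S$ be the number of marked individuals $v$ with $|v|\le k$ and $\zeta^v>3k$. If $S\ge1$, some $w$ in generation $k$ has $\zeta^w>2k$. So by Lemma \ref{lem:rare},
\begin{equation}\label{eq:Srare}
\PP_\gamma(S\ge1)\le\gamma(U_ke_{2k})=o(1/k).
\end{equation}

{\bf First moment.} For every $y$,
$$
\EE_y(S)=\phi\sum_{j<k}P_jh(y)\le k\phi\,\Theta(y).
$$
By \eqref{eq:L1}, $\gamma(P_jh)\to\gamma(\Theta)\mu(h)>0$. Hence $\EE_\gamma(S)/(k\phi)$ has a positive limit.

{\bf Second moment.} Put $F=\ind_Ke+k\phi\,\Theta$. Marked individuals have their traits in $K$ almost surely. So, given the trait $y$ and the mark of a non-root individual, its subtree, including itself, contributes at most $F(y)$ to $S$ in mean.

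Consider first the pairs counted by $S^2$ in which neither member is an ancestor of the other. Sort them by their last common ancestor. Since $\gamma P_j\le\mu$, their expected number is at most $k\,\mu(\V[F,F])$. By \eqref{eq:regular} we have $\ind_Ke\le C\Theta$ and $\mu(\V[\ind_Ke,\Theta])\le C\phi$. Therefore
$$
k\,\mu(\V[F,F])\le Ck\,\big(\phi+k\phi^2+k^2\phi^2\big).
$$

Consider next the pairs $(v,v')$ in which $v$ is a strict ancestor of $v'$. The marked individuals $v$ with $|v|\le k$ have mean measure at most $k\nu$. Conditioning on $\HH$ in the subtree of $v$, the expected number of these pairs is at most
$$
k\,\EE_\nu\Big(\ind_{\{\zeta>3k\}}\sum_{w\in\LL}F(X_w)\Big)\le k\big(\phi+k\phi\;\EE_\nu(\Xi\,;\,\zeta>3k)\big)\le k\big(\phi+Ck\phi^{3/2}\big).
$$
Here we used \eqref{eq:line}, the Cauchy--Schwarz inequality and Lemma \ref{lem:basic}. Note that $\nu(\Theta^2)<\infty$ by \eqref{eq:regular}.

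Adding the diagonal and using $k\sqrt\phi\le1+k^2\phi$, we obtain $\EE_\gamma(S^2)\le Ck\phi\,(1+k^2\phi)$. The inequality $\PP_\gamma(S\ge1)\ge\EE_\gamma(S)^2/\EE_\gamma(S^2)$ and \eqref{eq:Srare} now give
$$
\frac{k^2\phi(3k)}{1+k^2\phi(3k)}\le Ck\,\PP_\gamma(S\ge1)\longrightarrow0 .
$$
Since $\phi(n)$ and $e_n(x)$ are nonincreasing in $n$, this and Lemma \ref{lem:rare} prove (4). \qed

\section{Explicit criteria: proof of Theorem \ref{the:criteria}}\label{sec:criteria}

The measure $\mu$ is finite, so $r_t=\mu(u_t)$ is finite, and it tends to $0$ by Lemma \ref{lem:extinction}. Fix a scheme, with $t_0=1$. By Lemma \ref{lem:R}, $\mu R^k=\eta_k\,\mu$, where $0\le\eta_k\le1$ and $\eta_k$ decreases to $0$ almost everywhere. Under each of the two assumptions we prove that
\begin{equation}\label{eq:goal}
\mu(\eta_k\,u_{2k})=o(1/k).
\end{equation}

\subsection{Under the mixing assumption}

We have $u_{2k}\le P_ku_k\le r_k\Theta+\e_k$, where $\e_k\ge0$ and $\|\e_k\|_1\le\beta(k)$. By \eqref{eq:sub} and Proposition \ref{pro:flow},
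$$
r_{3k}\le\frac1{Bk}+r_k\,\omega(r_k)+\beta(k).
$$
So $3k\,r_{3k}\le C+\frac12k\,r_k$ for large $k$. Taking for $k$ the powers of $3$, we get $r_k=O(1/k)$. Then $\mu(\eta_ku_{2k})\le r_k\,\mu(\eta_k\Theta)+\beta(k)=o(1/k)$.

\subsection{Under the early extinction assumption}

Let $\delta(x)=\PP_x(N_{t_1}=0)$.

\begin{lemma}\label{lem:energy}
Under (HE), $\mu(\delta\,u_t^2)=O(t^{-2})$.
\end{lemma}

\begin{proof}
In this proof we take $t_1$ as the unit of time. For $p_1,\dots,p_N\in[0,1]$ and $G=1-\prod_i(1-p_i)$,
$$
G^2\le\sum_ip_i^2+2\Big(\sum_ip_i-G\Big).
$$
This follows by induction on $N$: if $G'=G+p-Gp$, then $G'^2\le(G+p)^2=G^2+p^2+2(G+p-G')$.

Take $p_i=u_n(X^i_1)$. Then $\EE_x(G)=u_{n+1}(x)$, and $G=0$ when $N_1=0$. The Cauchy--Schwarz inequality gives $u_{n+1}(x)^2\le(1-\delta(x))\,\EE_x(G^2)$. Hence
$$
(1+\delta)\,u_{n+1}^2\le P_1(u_n^2)+2\,(P_1u_n-u_{n+1}).
$$
Integrate against $\mu$ and sum over $k\le n<2k$:
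$$
k\,\mu(\delta\,u_{2k}^2)\le\mu(u_k^2)+2r_k\le3r_k .
$$
Since $r_{2k}^2\le\mu(1/\delta)\,\mu(\delta u_{2k}^2)$, we get $(2k\,r_{2k})^2\le12\,\mu(1/\delta)\,k\,r_k$. Taking for $k$ the powers of $2$ gives $r_k=O(1/k)$, and the lemma follows from the last display.
\end{proof}

By dominated convergence, $\mu(\eta_ku_{2k})\le\mu(\eta_k^2/\delta)^{1/2}\,\mu(\delta u_{2k}^2)^{1/2}=o(1/k)$. This is \eqref{eq:goal}.

\subsection{End of the proof}

We have $e_{n+2k}\le R^nu_{2k}$. Hence, by \eqref{eq:R} and \eqref{eq:goal},
$$
k\,\phi(4k)\le\sum_{n=k}^{2k-1}\nu R^n(u_{2k})\le m\,\mu(\eta_ku_{2k})=o(1/k).
$$
This is (HR), and Theorem \ref{the:main} gives the almost everywhere statement.

Similarly $\mu(e_{3k})\le\mu(\eta_ku_{2k})=o(1/k)$. By \eqref{eq:basic}, $r_n\le\mu(e_\ell)+\rho_{n-\ell}$. Taking $\ell=\lfloor\e n\rfloor$ and using Proposition \ref{pro:upper}, we find $\limsup t\,r_t\le1/B$. Since $\liminf t\,u_t\ge\Theta/B$ pointwise, $t\,u_t\to\Theta/B$ in $L^1(\mu)$.

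Finally, $u_{k+\ell}(x)\le P_\ell u_k(x)\le r_k\Theta(x)+\beta(\ell,x)$. If $\beta(t,x)=o(1/t)$, the same choice of $\ell$ gives (1) at $x$, and hence (2). \qed

\section{Speed of convergence: proof of Theorem \ref{the:speed}}\label{sec:speed}

We use the decomposition $u_t=r_t\Theta+\Psi_t$ of \cite{CMSM}, where $r_t=\mu(u_t)$. We also use the following equation, proved in Section 4.3 of that paper: for $0\le t'\le t$,
\begin{equation}\label{eq:mild}
u_t=P_{t-t'}u_{t'}-\int_0^{t-t'}P_s\big(b\,u_{t-s}^2\big)\,ds .
\end{equation}
The bound \eqref{eq:gap} is assumed in \cite{CMSM} for continuous $f$. It is a bound in total variation, so it extends to all bounded measurable $f$. All estimates below are in the supremum norm.

By Theorem \ref{the:criteria}, $r_t\sim1/(Bt)$. Thus $u_t\le r_{t/2}\Theta+He^{-\lambda_1t/2}=O(1/t)$. Equation \eqref{eq:mild} gives, for almost every $t$ in the first identity,
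$$
r_t'=-\mu(b\,u_t^2),\qquad\Psi_t=T_{t/2}u_{t/2}-\int_0^{t/2}T_s\big(b\,u_{t-s}^2\big)\,ds .
$$
Therefore $r_t'$ and $\Psi_t$ are $O(t^{-2})$. It follows that $u_{t-s}^2=r_t^2\Theta^2+O((1+s)t^{-3})$ for $0\le s\le t/2$. Inserting this in the formula for $\Psi_t$ gives
\begin{equation}\label{eq:Psi}
\Psi_t=-r_t^2\,\chi+O(t^{-3}).
\end{equation}
Consequently $\mu(bu_t^2)=Br_t^2-\kappa r_t^3+O(t^{-4})$, that is,
$$
(1/r_t)'=B-\kappa\,r_t+O(t^{-2}).
$$
A first integration gives $r_t=1/(Bt)+O(t^{-2}\log t)$. A second one gives, for some constant $c$,
$$
\frac1{r_t}=Bt-\frac\kappa B\log t+c+O\Big(\frac{\log t}t\Big).
$$
Inverting and using \eqref{eq:Psi} yields the expansion.

Let $q=b\,\Theta$, so that $\pi(q)=B$. Then
$$
\kappa=2\int_0^\infty\pi\big((q-B)\,\widehat P_s(q-B)\big)\,ds=\lim_{t\to\infty}\frac1t\Var\Big(\int_0^tq(Y_s)\,ds\Big)\ge0,
$$
where $Y$ is the stationary spine. If the spine is reversible, the integrand equals $\|\widehat P_{s/2}(q-B)\|^2_{L^2(\pi)}\ge0$. By strong continuity it tends to $\pi((q-B)^2)$ as $s\to0$. This limit is positive, because $q$ is continuous and vanishes at infinity, $B>0$, and $\pi$ has full support. Hence $\kappa>0$. For the diffusions of \cite[Section 2.1]{CMSM}, $P_t$ is symmetric with respect to the speed measure $\mu/\Theta$, so the spine is reversible. \qed

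\section{Proofs for the examples}\label{sec:proofs-examples}

\subsection{Proof of Theorem \ref{the:uniform}}

The operators $T_tf=P_tf-\mu(f)\Theta$ satisfy $T_{t+s}=T_tT_s$. Their norms on the bounded functions tend to $0$, so they decay exponentially. As $\Theta$ is bounded and $\mu$ is finite, HC2) and (HM) hold. Moreover, for every $x$, $\beta(t,x)=o(1/t)$ and $\D_x$ contains all bounded $f\ge0$. Theorem \ref{the:criteria} applies. \qed

\subsection{Proof of Theorem \ref{the:death}}

The ancestor dies childless before time $1$ with probability at least $e^{-\sup b}(1-e^{-\inf d})$. Since $\mu$ is finite, (HE) holds, and Theorem \ref{the:criteria} applies. \qed

\subsection{Proof of Theorem \ref{the:dormancy}}

Since $b=d$, $(P_t)$ is the semigroup of the trait. This chain is irreducible and has bounded rates. It is reversible for the probability $\mu$ with $\mu_j=\mu_0\,j\,p_j$ for $j\ge1$. So (HC) and (HB) hold, with $\Theta=1$ and $B=\mu_0$.

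To bound $\beta$ we use a weak Poincar\'e inequality, in the manner of \cite{RW}. The Dirichlet form of the chain is $\mathcal E(f)=\sum_{j\ge1}\mu_j\,j^{-1}(f(j)-f(0))^2$. For $|f|\le1$ and $L>0$,
$$
\Var_\mu(f)\le\sum_{j\ge1}\mu_j\,(f(j)-f(0))^2\le L\,\mathcal E(f)+CL^{-\alpha}.
$$
Optimizing over $L$ gives $\Var_\mu(f)^{1+1/\alpha}\le C\,\mathcal E(f)$. As $\frac d{dt}\Var_\mu(P_tf)=-2\,\mathcal E(P_tf)$, we get $\Var_\mu(P_tf)\le Ct^{-\alpha}$. By duality and reversibility,
$$
\beta(t)\le\sup_{|f|,|g|\le1}\operatorname{Cov}_\mu\big(P_{t/2}f,P_{t/2}g\big)\le Ct^{-\alpha}.
$$
If $\alpha>1$, Theorem \ref{the:criteria} applies. Every point has positive measure, so its conclusion holds for all $x$.

If $\alpha\le1$, take the regular scheme that marks the individuals of trait $0$. Start from $0$. With probability $\frac13(1-e^{-3})\,p_j$, the first event is a jump to $j$ before time $1$. The individual then stays at $j$ until time $n$ with probability at least $e^{-n/j}$. Hence
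$$
\PP_0(\zeta>n)\ge\frac{1-e^{-3}}3\sum_{j\ge n}p_j\,e^{-n/j}\ge C^{-1}n^{-1-\alpha}.
$$
So (HR) fails. By Theorem \ref{the:main}, statements (1) and (3) fail for every $x$. As $W_t=N_t$, the failure of (3) excludes the exponential limit for $f=1$. \qed

\end{document}
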